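# Phase separation as the exact mean-field ground state of a mass-imbalanced fermion superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two fermion species with unequal densities are expected to separate into paired and normal regions, on the strength of comparisons among selected trial states. We prove that this mixed phase is the exact mean-field ground state of the three-dimensional contact model, against periodic pair fields of arbitrary shape and period. The proof applies at every polarization, in a range of densities on the molecular side, when the majority species is sufficiently heavy. It also bounds the surface tension from below. In addition we prove that the Sarma state with two Fermi surfaces loses to a mixture for all masses and scattering lengths.

---

Pairing between species of unequal density is at issue in dense quark matter, where the flavors have different Fermi momenta, and in cold gases, where populations and masses can be chosen. Bedaque, Caldas and Rupak (BCR) [1] compared the gapless Sarma state [2] with a mixture of BCS and normal regions at weak coupling. They found the mixture lower in energy, analytically at the edge of the Sarma window and numerically inside it, and proposed it as the ground state.

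Later work has widened this comparison. A Sarma state with two Fermi surfaces can be stabilized by a momentum-dependent interaction [3]. For a contact interaction, numerical phase diagrams and an analysis of infinite mass ratio find it unstable [4,5]. Modulated (LOFF) states [6] are harder competitors: they pre-empt the mixed phase at weak coupling [6,7], and reach strong coupling when the majority species is heavy [8]. On the molecular side, phase separation has been inferred from uniform states [4,5] and from the local density theory of Bose–Fermi mixtures [9]. Rigorous work on imbalanced BCS theory, including a recent proof of a first-order transition [10], assumes translation invariance. Segregation has been proved in the Falicov–Kimball and asymmetric Hubbard models [11], which are repulsive lattice models. We know of no proof, for any parameters of the BCR model, that the mixed phase beats all inhomogeneous pair fields.

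We give such a proof here. Let $a$ be the scattering length and $\lambda=M_A/(M_A+M_B)$. We show that there are absolute constants $C,c>0$ such that, if

$$
0<n_A<n_B,\qquad C\lambda^3\le n_Ba^3\le c\lambda , \tag{1}
$$

no periodic mean-field state has lower energy than the mixture of the unpolarized BCS phase and a normal gas of $B$ particles. The range (1) is nonempty once $M_B/M_A$ is large enough. We also prove the instability of the Sarma state with no restriction on masses or coupling.

We set $2M=1$, where $M$ is the reduced mass, so that

$$
\epsilon_A=(1-\lambda)p^2-\mu_A,\qquad \epsilon_B=\lambda p^2-\mu_B .
$$

For a pair field $\Delta(x)=\sum_q\Delta_qe^{iq\cdot x}$ the thermodynamic potential per unit volume is

$$
\Omega[\Delta]=-\frac{\langle|\Delta|^2\rangle}{g}+\mathrm{Tr}\,(\epsilon_B-H_-),\qquad
H=\begin{pmatrix}\epsilon_A&\Delta\\ \Delta^\dagger&-\epsilon_B\end{pmatrix}. \tag{2}
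$$

Here $X_\pm=\max(\pm X,0)$, $\langle\cdot\rangle$ is the spatial average and $\mathrm{Tr}$ is the trace per unit volume. We write $\int_p=\int d^3p/(2\pi)^3$ and $\|X\|^2=\mathrm{Tr}\,X^\dagger X$. In particular $\|f(x)Y(p)\|^2=\langle|f|^2\rangle\int_p|Y|^2$. The letters $C,c$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such factors.

The field $\Delta$ is any finite Fourier sum on any lattice. No estimate below depends on the lattice or on the number of terms. We keep the matrix element $\Delta_{p-p'}$ only when the relative momentum $k=(1-\lambda)p+\lambda p'$ has $|k|<\Lambda$, and put $1/g=1/(4\pi a)-\int_{|k|<\Lambda}k^{-2}$. Each Bloch sector then reduces to a finite matrix. The limit $\Lambda\to\infty$ is taken at fixed $\Delta$, and terms that vanish in it are dropped.

### Fixed chemical potentials: uniform pairing

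Let $\Delta>0$ be constant, and put $u=p^2$, $\xi=\epsilon_A+\epsilon_B$ and $E=\sqrt{\xi^2+4\Delta^2}$. Modes with $\epsilon_A\epsilon_B+\Delta^2<0$ hold unpaired particles. In a Sarma state with two Fermi surfaces they form a shell $0<u_1<u<u_2$. We name the species so that $\epsilon_A>0>\epsilon_B$ in the shell, which leaves $\lambda\in(0,1)$ arbitrary.

Let $W=u_2-u_1$. The derivative $d\Omega/d\Delta^2$ equals $-1/g-\int_pE^{-1}$ with the shell omitted. The shell shrinks at the rate $|du_i/d\Delta^2|=1/[\lambda(1-\lambda)W]$. Hence, with $E_i=E(u_i)$,

$$
4\pi^2\frac{d^2\Omega}{(d\Delta^2)^2}
=2\Big(\int_0^{u_1}+\int_{u_2}^\infty\Big)\frac{\sqrt u\,du}{E^3}
-\sum_{i=1,2}\frac{\sqrt{u_i}}{\lambda(1-\lambda)WE_i}.
$$

At $u_i$ put $A_i=\epsilon_A$ and $B_i=-\epsilon_B$, so that $A_iB_i=\Delta^2$ and $E_i=A_i+B_i$. Elementary integration gives

$$
2\int_{-\infty}^{u_1}\frac{du}{E^3}=\frac1{B_1E_1},\qquad
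2\int_{u_2}^{\infty}\frac{du}{E^3}=\frac1{A_2E_2},
$$

and the mean of $u$ with weight $E^{-3}$ on $(u_2,\infty)$ is $u_2+E_2$. We use $\sqrt u\le\sqrt{u_1}$ below the shell and Jensen's inequality above it:

$$
4\pi^2\frac{d^2\Omega}{(d\Delta^2)^2}\le
\frac{\sqrt{u_1}}{E_1}\Big[\frac1{B_1}-\frac1{\lambda(1-\lambda)W}\Big]
+\frac{\sqrt{u_2}}{E_2}\Big[\frac{\sqrt{1+E_2/u_2}}{A_2}-\frac1{\lambda(1-\lambda)W}\Big].
$$

The zeros of $\epsilon_A$ and $\epsilon_B$ lie at $u_1-tW$ and $u_2+tW$ for some $t>0$. Therefore

$$
B_1=\lambda(1+t)W,\qquad A_2=(1-\lambda)(1+t)W,\qquad E_2=(1-\lambda+t)W .
$$

The first bracket is negative. So is the second, because $u_2>W$ gives

$$
1+E_2/u_2<2-\lambda+t\le (1+t)/\lambda\le(1+t)^2/\lambda^2 .
$$

Thus, whenever there are two Fermi surfaces,

$$
\frac{d^2\Omega}{(d\Delta^2)^2}<0 \tag{3}
$$

for all masses, chemical potentials and scattering lengths. Such a state is never a local minimum.

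### Fixed chemical potentials: arbitrary pairing

We now take $a>0$ and $\mu_A+\mu_B<0$, and choose the unit of momentum so that $\mu_A+\mu_B=-1$. Write $\mu_B=\lambda p_B^2>0$ and

$$
\xi=p^2+1,\qquad E=\sqrt{\xi^2+4\Delta_0^2},\qquad v^2=\tfrac12(1-\xi/E).
$$

The BCS gap $\Delta_0$ solves $-1/g=\int_pE^{-1}$. For $\Delta_0\le1$ we have $a=1+O(\Delta_0^2)$. The BCS phase has density $n_S=\int_pv^2\asymp\Delta_0^2$ for each species and pressure $P_S=\int_pEv^4\asymp\Delta_0^4$. The normal phase contains only $B$ particles, with $n_N=p_B^3/6\pi^2$ and $P_N=\lambda p_B^5/15\pi^2$.

Since $P_S$ increases with $\Delta_0$, the coexistence condition $P_S=P_N\equiv P$ determines $\Delta_0$, and hence $a$, as continuous functions of $p_B$. We consider the window

$$
C_0\lambda\le p_B\le c_0\lambda^{1/5}. \tag{4}
$$

In it $\mu_B/\Delta_0^2\asymp(\lambda/p_B)^{1/2}$ and $\Delta_0^2/\lambda\asymp(p_B^5/\lambda)^{1/2}$. Both ratios, as well as $p_B$ and $\lambda$, can be made as small as needed by choosing $C_0$ large and $c_0$ small.

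Split $\Delta=\Delta_s+\Delta_r$, where $\Delta_s$ contains the components with $|q|\le1$. For a small constant $\theta$, fixed below, define

$$
z(x)=\min\Big(1,\frac{|\Delta_s|^2}{\theta\Delta_0^2}\Big),\qquad w=1-z .
$$

Thus $w$ is near $1$ in normal regions and vanishes in well paired ones. We measure the departure from a pure phase by

$$
G=\big\langle|\nabla\Delta_s|^2+|\Delta_r|^2\big\rangle=\sum_q\min(q^2,1)|\Delta_q|^2,\qquad
I=\langle zw^2\rangle+\sum_q\min\Big(\frac{q^2}{p_B^2},1\Big)|w_q|^2 .
$$

**Main inequality.** *There are absolute constants $\theta,C_0,c_0,c>0$ such that, at coexistence in the window (4), every pair field satisfies*

$$
\Omega[\Delta]\ \ge\ -P+c\,(\lambda G+PI). \tag{5}
$$

The difficulty is that the bound must be exact in both phases, so no error proportional to the volume of either is allowed. We show that the pairs lose $P\langle w^2\rangle$ and that the unpaired fermions recover at most this amount. Constants in the four steps do not depend on $\theta$.

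*Step 1: separating the unpaired fermions.* Let

$$
L=\epsilon_B+\Delta^\dagger\epsilon_A^{-1}\Delta .
$$

For $0\le t<1+\mu_B$ the block $\epsilon_A-t$ is positive. By Sylvester's law of inertia, $H$ has one eigenvalue above $t$ for each $A$ mode, and one more for each negative eigenvalue of

$$
\epsilon_B+t+\Delta^\dagger(\epsilon_A-t)^{-1}\Delta\ \ge\ L+t .
$$

This operator is positive for $t>\mu_B$, so $H$ has a gap $(\mu_B,1+\mu_B)$. Integrating the count over $0<t<\mu_B$ shows that the positive eigenvalues below the gap sum to at most $\mathrm{Tr}\,L_-$.

Let $\tilde\Omega$ be the value of (2) when the whole band below the gap is filled. Then

$$
\tilde\Omega\ \ge\ \Omega\ \ge\ \tilde\Omega-\mathrm{Tr}\,L_- . \tag{6}
$$

The energy $\lambda+\mu_B$ lies in the gap. Subtracting it from $H$ shows that $\tilde\Omega$ is the thermodynamic potential for the dispersions $(1-\lambda)\xi$ and $\lambda\xi$.

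We may remove the cutoff in $L$. Indeed $\epsilon_A^{-1/2}\Delta$ converges in operator norm, and $L\ge\epsilon_B$ has at most $n_N$ negative eigenvalues per unit volume.

*Step 2: the energy of the pairs.* Write the projector on the lower band as

$$
\begin{pmatrix}\gamma_A&\alpha\\ \alpha^\dagger&1-\gamma_B\end{pmatrix},\qquad
\gamma_A-\gamma_A^2=\alpha\alpha^\dagger,\quad \gamma_B-\gamma_B^2=\alpha^\dagger\alpha,\quad \gamma_A\alpha=\alpha\gamma_B .
$$

Among projectors it minimizes

$$
-\langle|\Delta|^2\rangle/g+(1-\lambda)\mathrm{Tr}\,\xi\gamma_A+\lambda\,\mathrm{Tr}\,\xi\gamma_B+2\,\mathrm{Re}\,\mathrm{Tr}\,\alpha^\dagger\Delta ,
$$

and the minimum is $\tilde\Omega$. Replacing both $\gamma$'s by $\min(\gamma,1-\gamma)$ gives another projector with the same $\alpha$. Since $\xi>0$, minimality forces $\gamma_{A,B}\le\frac12$.

Following the method used for the balanced gas in Ref. [12], we use the identity

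$$
\mathrm{Tr}\,\xi\gamma=X(\gamma)+\mathrm{Tr}\,E(\gamma-\gamma^2)-P,\qquad X(\gamma)=\|E^{1/2}(v^2-\gamma)\|^2 .
$$

Put $m(p,p')=(1-\lambda)E(p)+\lambda E(p')\ge1$ and $\eta=\alpha+\Delta/m$, where $m$ acts entry by entry in momentum space. Completing the square gives

$$
\tilde\Omega+P=(1-\lambda)X(\gamma_A)+\lambda X(\gamma_B)+\|m^{1/2}\eta\|^2+\sum_qD(q)|\Delta_q|^2 , \tag{7}
$$

with $D(q)=-1/g-\int_k1/m$ and $q=p-p'$.

Now $E$ is convex in $\xi$, and $(1-\lambda)p^2+\lambda p'^2=k^2+\lambda(1-\lambda)q^2$. Therefore

$$
m\ge\big[(\xi(k)+\lambda(1-\lambda)q^2)^2+4\Delta_0^2\big]^{1/2}.
$$

By the gap equation $D(q)=\int_k[1/E(k)-1/m]$, and the integrand is nonnegative. The region $|k|\le1$ alone gives $D(q)\ge c\lambda\min(q^2,1)$. The last term of (7) is thus at least $c\lambda G$.

To bound $X$, let $J=Ev^2=(E-\xi)/2$. It satisfies

$$
0\le J\le\Delta_0^2/\xi,\qquad \int_pJ^2/E=P,\qquad \int_p|\nabla J|^2\le C\Delta_0^4 .
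$$

Expand $\|E^{1/2}(v^2-\gamma)-E^{-1/2}wJw\|^2\ge0$ and use $0\le w\le 1$:

$$
\begin{aligned}
X(\gamma)&\ge 2\,\mathrm{Tr}\,wJwv^2-\|E^{-1/2}wJ\|^2-2\,\mathrm{Tr}\,wJw\gamma\\
&=P\langle w^2\rangle-\sum_q|w_q|^2\int_p\frac{[J(p+q)-J(p)]^2}{E(p+q)}-2\,\mathrm{Tr}\,wJw\gamma\\
&\ge P\langle w^2\rangle-C\Delta_0^4\langle|\nabla w|^2\rangle-2\Delta_0^2\,\mathrm{Tr}\,w^2\gamma .
\end{aligned} \tag{8}
$$

The definition of $w$ gives $\langle|\nabla w|^2\rangle\le4G/(\theta\Delta_0^2)$.

For the last term, $\gamma\le\frac12$ implies $\mathrm{Tr}\,w^2\gamma_A\le2\|w\alpha\|^2$ and $\mathrm{Tr}\,w^2\gamma_B\le2\|\alpha w\|^2$. Also, $1/m$ lies between $1/E(p)$ and $1/E(p')$, and

$$
\int_p|E(p+q)^{-1}-E(p)^{-1}|^2\le C\min(q^2,1).
$$

Hence $\Delta/m$ differs from each of the operators $\Delta E^{-1}$ and $E^{-1}\Delta$ by at most $CG^{1/2}$ in the norm $\|\cdot\|$. Using the first for $A$ and the second for $B$,

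$$
\mathrm{Tr}\,w^2\gamma_{A,B}\le C\big(\langle w^2|\Delta|^2\rangle+G+\|\eta\|^2\big)
\le C\big(\theta\Delta_0^2\langle zw^2\rangle+G+\|\eta\|^2\big).
$$

We insert this in (8) and (7). For small $\Delta_0$ the term $\|m^{1/2}\eta\|^2$ absorbs $C\Delta_0^2\|\eta\|^2$, and we obtain

$$
\tilde\Omega\ \ge\ -P+P\langle w^2\rangle-C\theta PI+(c\lambda-C\Delta_0^2/\theta)\,G . \tag{9}
$$

*Step 3: a Fermi sea between soft walls.* Let $\Pi$ project on the negative spectrum of $L$. Put $e=p^2/p_B^2-1$, so that $\epsilon_B=\mu_Be$ and $P=\mu_B\int_pe_-$. Define

$$
S_1=\|e_+^{1/2}\Pi\|^2,\qquad S_2=\|(1-\Pi)we_-^{1/2}\|^2,\qquad S_3=\|z^{1/2}\Pi\|^2,\qquad S=S_1+S_2+S_3 .
$$

We need a version of the Berezin–Li–Yau inequality [13] for finite barriers, with a remainder of the kind found on the lattice in Ref. [11]. As in Ref. [14], we use matrix elements across the Fermi surface. Writing $w=\Pi w+(1-\Pi)w$ gives

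$$
\sum_q|w_q|^2\int_p\min\{e_+(p+q),e_-(p)\}\le2S_1+2S_2 .
$$

Let $r=\min(|q|/p_B,1)$. Consider momenta within $60^\circ$ of $q$ with $1-r/4\le|p|/p_B\le1-r/8$. There $e_-(p)\ge r/8$ and $e(p+q)\ge r/4$, so the integral is at least $cp_B^3r^2$. The same decomposition of $w$ gives

$$
\langle zw^2\rangle\int_pe_-=\|z^{1/2}we_-^{1/2}\|^2\le2S_3+2S_2 .
$$

Together these show that

$$
p_B^3I\le CS . \tag{10}
$$

Next let $Y=y(p/p_B)$, where $y$ is Lipschitz and compactly supported. In $Y=Yz+wY+[Y,w]$ the three terms obey

$$
\|z^{1/2}Yz\Pi\|^2\le C_yS_3,\qquad \|z^{1/2}wY\|^2\le C_yp_B^3I,\qquad \|[Y,w]\|^2\le C_yp_B^3I .
$$

By (10),

$$
\|z^{1/2}Y\Pi\|^2\le C_yS . \tag{11}
$$

Finally, $\Pi-w\Pi w=z\Pi+\Pi z-z\Pi z$. Applying (11) to $Y=e_-$,

$$
\begin{aligned}
\mathrm{Tr}\,e\Pi+\langle w^2\rangle\int_pe_-&=S_1+S_2-\mathrm{Tr}\,e_-(z\Pi+\Pi z-z\Pi z)\\
&\ge S-S_3-2\|z^{1/2}e_-\Pi\|\,S_3^{1/2}\\
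&\ge\tfrac34S-C_1S_3 ,
\end{aligned} \tag{12}
$$

with an absolute constant $C_1\ge1$.

*Step 4: the condensate supplies the walls.* The term $C_1S_3$ must be paid for by the repulsion in $L$. Set $V=2C_1$ and $\tau=V\mu_B/(\theta\Delta_0^2)$, and suppose $\tau\le\frac12$. Define

$$
f=\frac{\tau\Delta_s}{\max(1,|\Delta_s|^2/\theta\Delta_0^2)} .
$$

Then

$$
\bar f\Delta_s=V\mu_Bz,\qquad |f|^2\le\tau V\mu_Bz,\qquad |\nabla f|\le\tau|\nabla\Delta_s| .
$$

The last bound holds because inversion in a circle contracts distances outside the circle.

Let $N^2=1+8V$. Let $F(p)$ equal $1$ for $|p|\le Np_B$ and fall linearly to $0$ at $2Np_B$. Then $V(1-F)^2\le e_+/8$. Completing a square,

$$
\|\epsilon_A^{-1/2}\Delta\Pi\|^2\ge2\,\mathrm{Re}\,\mathrm{Tr}\,\Pi F\bar f(\Delta_s+\Delta_r)\Pi-\|\epsilon_A^{1/2}fF\Pi\|^2 .
$$

The $\Delta_s$ term equals

$$
V\mu_B\big(S_3+\|z^{1/2}F\Pi\|^2-\|z^{1/2}(1-F)\Pi\|^2\big)
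\ \ge\ V\mu_B\big(S_3+\|z^{1/2}F\Pi\|^2\big)-\tfrac18\mu_BS .
$$

The $\Delta_r$ term is at least

$$
-2\|\bar f\Pi\|\,\|\bar\Delta_rF\|\ \ge\ -\tfrac12V\mu_BS_3-C\tau p_B^3G .
$$

For the remaining term we use $\epsilon_A\le p^2+2$, and (11) with $Y=p_jF/p_B$:

$$
\begin{aligned}
\|\epsilon_A^{1/2}fF\Pi\|^2&\le2\|fF\Pi\|^2+2\big\||\nabla f|F\big\|^2+2\sum_j\|fp_jF\Pi\|^2\\
&\le V\mu_B\|z^{1/2}F\Pi\|^2+C\tau^2p_B^3G+C\mu_Bp_B^2S .
\end{aligned}
$$

At coexistence $\mu_Bp_B^3\asymp P\asymp\Delta_0^4$, so $\tau p_B^3\le C\Delta_0^2/\theta$. For small $p_B$ the three estimates add up to

$$
\|\epsilon_A^{-1/2}\Delta\Pi\|^2\ge\mu_B\big(C_1S_3-\tfrac14S\big)-C\Delta_0^2G/\theta .
$$

Adding $\mu_B$ times (12) and using (10),

$$
-\mathrm{Tr}\,L_-=\mathrm{Tr}\,L\Pi\ \ge\ -P\langle w^2\rangle+cPI-C\Delta_0^2G/\theta . \tag{13}
$$

When (9) and (13) are inserted in (6), the terms $P\langle w^2\rangle$ cancel:

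$$
\Omega[\Delta]\ge-P+(c-C\theta)PI+(c\lambda-C\Delta_0^2/\theta)G .
$$

First fix $\theta$ so that $C\theta\le c/2$. Then choose $C_0$ so that $\tau\le\frac12$. Last, choose $c_0$ so that $C\Delta_0^2/\theta\le c\lambda/2$ and the smallness conditions on $p_B$ and $\Delta_0$ hold. This proves (5). ∎

The value $-P$ is attained only by the two pure phases. It requires $G=I=0$, so $\Delta$ is constant, and either $\Delta=0$ or $|\Delta|^2\ge\theta\Delta_0^2\ge4\mu_B$. In the second case $L>0$, so $\Omega=\tilde\Omega$. This function is strictly convex in $|\Delta|^2$, and by (7) it reaches $-P$ at $|\Delta|=\Delta_0$.

The lower end of (4) is optimal up to a constant. If $p_B\le c\lambda$ with $c$ small, then $\Delta_0^2<\mu_B$, and $\epsilon_A\epsilon_B+\Delta_0^2$ is negative at $p=0$. Unpaired fermions then enter the condensate and $\Omega[\Delta_0]<-P$.

### Fixed particle numbers

Consider first the Sarma state, for arbitrary masses and coupling. The lowest energy density of mixtures of uniform states is a convex function of $(n_A,n_B)$. At positive densities it has a supporting plane, whose slopes define $\mu_A$ and $\mu_B$. A Sarma state attaining this energy would minimize the thermodynamic potential among uniform states at those chemical potentials. With two Fermi surfaces, (3) forbids this. Some mixture therefore has strictly lower energy. This proves the BCR comparison throughout the crossover, with the understanding that at strong coupling the superfluid component of the mixture may be polarized.

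We now return to the window (4). Let a fraction $x$ of space be normal and the rest BCS, so that

$$
n_A=(1-x)n_S,\qquad n_B-n_A=x\,n_N . \tag{14}
$$

As in Ref. [1], $E_{MIX}$ denotes the energy density in the limit of large domains, where interfaces have no weight. Both components have thermodynamic potential $-P$, so $E_{MIX}=-P+\mu_An_A+\mu_Bn_B$.

Take any mean-field state with the same average densities, with pair field $\Delta$ and any quasiparticle occupations. Its energy density $\mathcal E$ is at least $\Omega[\Delta]+\mu_An_A+\mu_Bn_B$. By (5),

$$
\mathcal E\ \ge\ E_{MIX}+c\,(\lambda G+PI). \tag{15}
$$

The mixed phase is therefore the exact mean-field ground state. Every LOFF crystal of finite period has strictly higher energy.

It remains to see which densities are covered. Equations (14) have a solution when

$$
\frac{n_A}{n_S}+\frac{n_B-n_A}{n_N}=1 .
$$

Measure all densities in units of $a^{-3}$. At the lower end of (4), both $n_S$ and $n_N$ are at most $C\lambda^3$. At the upper end both are at least $c\lambda$. Under (1) the left side is thus at least $1$ at one end and at most $1$ at the other. By continuity it equals $1$ for some $p_B$ in the window, whatever the ratio $n_A/n_B$. This proves the statement made at (1).

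The remainder in (15) also controls the surface tension. BCR left this quantity open, and it has since been computed numerically for equal masses [15]. For any unit vector $\hat n$ we have $\min(q^2/p_B^2,1)\ge\sin^2(q\cdot\hat n/2p_B)$. With $\mathbf x$ the position, this gives

$$
I\ge\Big\langle zw^2+\tfrac14\big[w(\mathbf x)-w(\mathbf x+\hat n/p_B)\big]^2\Big\rangle .
$$

Consider a planar interface normal to $\hat n$, between a slab with $w\ge\frac12$ and a slab with $w<\frac12$, each thicker than $1/p_B$. Every chain of points with spacing $\hat n/p_B$ that crosses it has a step from $w\ge\frac12$ to $w<\frac12$. At that step either $zw^2\ge1/16$ or $w$ drops by at least $1/4$. The excess energy per unit area therefore obeys

$$
\sigma\ge c\,P/p_B \tag{16}
$$

for every interface profile.

### Fixed total density

If the species can convert into each other, the fixed quantities are $n=n_A+n_B$ and $\delta\mu=(\mu_B-\mu_A)/2$. One then minimizes $\mathcal E-\delta\mu(n_B-n_A)$. Take $\delta\mu$ at any coexistence point in (4). In our units, (5) gives

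$$
\mathcal E-\delta\mu\,(n_B-n_A)\ge-P-n/2 .
$$

In the window, $n_S/n_N\asymp(\lambda/p_B)^{1/2}$ is small. For every $n$ between $2n_S$ and $n_N$ the bound is attained by the mixed phase with $x=(n-2n_S)/(n_N-2n_S)$. The mixed phase is thus the ground state in this ensemble as well.

&nbsp;

We have shown that the mixed phase proposed by BCR is the true minimum of the mean-field energy in an open region of masses, couplings and densities. The excess fermions cannot enter the condensate, and confining them costs more kinetic energy than any pattern of pairing can return. In a trap with such parameters, mean-field theory would accordingly predict large domains rather than a crystal.

The scope of the result is limited in three ways.

1. It concerns mean-field theory. Three-body correlations, which matter for zero-range interactions at large mass ratio [16], are not included.
2. We have not evaluated the constants. The mass ratio required by our estimates is presumably far above those of present experiments.
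3. The upper end of (4) comes from the proof, and we do not know where exactness of the mixed phase ends. It does not extend to weak coupling, where LOFF states intervene [6,7].

The exclusion of the Sarma state with two Fermi surfaces is subject only to the first of these.
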